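\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mean}{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newenvironment{restated}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}
 {\par\medskip}

\begin{document}
\title[Higher-dimensional graph manifold groups]
{Quasi-isometric classification of higher-dimensional graph manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Behrstock--Neumann classification of graph manifold groups to
manifolds of higher dimension glued from products of a surface and a torus.
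The invariant is the two-colored decomposition graph, decorated with
hyperplane arrangements and taken up to bounded bisimilarity. It is complete
for all graph manifolds of dimension four. It is complete in every dimension
under a spanning condition that is automatic in dimension three.
Quasi-isometry is decidable in dimension four, and in every dimension when
the arrangements are rigid. It is undecidable for closed graph manifolds of
any fixed dimension at least $15$.
\end{abstract}
\maketitle

When a family of groups is assembled from standard pieces, one can ask which
part of the assembly instructions is visible up to quasi-isometry. For graph
manifolds of dimension three very little is visible. Color a vertex of the
decomposition graph black if its Seifert piece meets the boundary of the
manifold, and white otherwise.

\begin{theorem*}[Behrstock--Neumann \cite{BN}]
Two non-geometric graph $3$-manifolds have quasi-isometric fundamental groups
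if and only if their two-colored decomposition graphs are bisimilar.
Equivalent conditions are that the two-colored Bass--Serre trees are
isomorphic, and that the universal covers are bilipschitz homeomorphic.
\end{theorem*}

This paper treats the same problem in dimension $n\ge3$. Put $k=n-2$. A
\emph{block} is a product $\Sigma\times T^k$, where $\Sigma$ is a compact
connected oriented surface with non-empty boundary and negative Euler
characteristic. A \emph{graph manifold} is a connected manifold obtained from
finitely many blocks by gluing one or more pairs of boundary tori, using
affine diffeomorphisms that do not identify the fibrations by $T^k$. The
closed ones were introduced by Buyalo and Kobel'skii \cite{BK}. Every
non-geometric graph $3$-manifold has a finite cover of this form \cite{KL2}.

The closest earlier results concern special gluings. Smirnov \cite{Smirnov}
showed that a closed four-dimensional graph manifold of ``type'' at most two
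has universal cover bilipschitz equivalent to that of one whose gluings
permute circle factors. Behrstock, Januszkiewicz and Neumann \cite{BJN}
classified a family, glued by such permutations, whose fundamental groups are
right-angled Artin groups. In other directions, Behrstock and Neumann
\cite{BN2} allowed hyperbolic pieces in dimension three, and Frigerio, Lafont
and Sisto \cite{FLS} proved quasi-isometric rigidity theorems for manifolds
whose blocks have hyperbolic bases of dimension at least three.

The new data in higher dimensions are linear. A vertex $v$ of the
decomposition graph $\Gamma(M)$ carries the real first homology $F_v=\R^k$ of
its fiber. For an edge $e$ from $v$ to $w$, the spaces $F_v$ and $F_w$ are
hyperplanes in the homology of the gluing torus. So $U_e=F_v\cap F_w$ is a
hyperplane in $F_v$. We call $M$ \emph{spanning} if at each vertex the
hyperplanes $U_e$ have zero intersection. We call $M$ \emph{rigid} if at each
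vertex the only linear automorphisms preserving every $U_e$ are scalars.
Rigid implies spanning, and both conditions always hold when $n=3$. For
$n\ge4$ it suffices to have $k$, respectively $k+1$, hyperplanes in general
position at each vertex.

A \emph{bounded bisimulation} is a bisimulation of two-colored graphs in
which related vertices come with compatible linear isomorphisms of their
spaces $F_v$, drawn from a compact set. Definition~\ref{def:bisim} makes this
precise, together with the corresponding notion for the Bass--Serre tree
$BS(M)$.

\begin{restated}{th:main}
Let $M$ and $M'$ be graph manifolds of dimension $n$. If $n\le4$, or if $M$
is spanning, the following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric.
\item $BS(M)$ and $BS(M')$ are boundedly isomorphic.
\item $\Gamma(M)$ and $\Gamma(M')$ are boundedly bisimilar.
\end{enumerate}
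For arbitrary $M$ and $M'$, conditions (2) and (3) are equivalent and imply
(1). If $M$ is closed or $n=3$, they imply that $\tilde M$ and $\tilde M'$
are bilipschitz homeomorphic.
\end{restated}

For $n=3$ the linear conditions can always be met, and this is the theorem of
Behrstock and Neumann. In dimension four, closed manifolds with a single
block already give infinitely many quasi-isometry classes, even if the
arrangement is fixed up to linear equivalence
(Corollary~\ref{cor:examples}).

A bounded bisimulation is usually an infinite set. Nevertheless:

\begin{restated}{th:decide}
There is an algorithm which, given graph manifolds $M$ and $M'$ of the same
dimension $n$, with $n\le4$ or $M$ rigid, decides whether $\pi_1(M)$ and
$\pi_1(M')$ are quasi-isometric.
\end{restated}

Some restriction is necessary here. No computable invariant like the minimal
graphs of \cite{BN} can classify graph manifold groups in all dimensions.

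\begin{restated}{th:undecide}
For each $n\ge15$, no algorithm decides whether two closed graph manifolds of
dimension $n$ have quasi-isometric fundamental groups.
\end{restated}

We leave two questions open: whether (1) implies (3) for non-spanning
manifolds of dimension at least five, and whether quasi-isometry is decidable
for all graph manifolds in dimensions $5$ to $14$.

Several ideas come from earlier work. Maps are built one piece at a time as
in \cite{BN}, using a sharper form of the fattened tree theorem proved there.
The role of hyperplane patterns is familiar from Mosher, Sageev and Whyte
\cite{MSW}. Matches, and the use of upper and lower bounds on accumulated
stretching to obtain an algorithm, are modeled on Cashen's treatment of
tubular groups \cite{Cashen}.

\section{Fattened trees with prescribed boundary maps}\label{sec:trees}

Give each base surface $\Sigma$ a hyperbolic metric with geodesic boundary.
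Its universal cover $X$ is a fattened tree, and its boundary lines are
oriented. Cut $\Sigma$ into right-angled hexagons along disjoint arcs. Their
lifts, called \emph{seams}, cut $X$ into hexagons whose dual graph is a
trivalent tree. A \emph{bridge} is a geodesic segment joining two different
boundary lines. It cuts $X$ into two \emph{halves}.

\begin{lemma}\label{le:slopes}
Let $\rho$ be a relation between the boundary circles of $\Sigma$ and those
of $\Sigma'$ in which every circle occurs, and let $g\colon\rho\to[1/K,K]$.
Call a map from a boundary line of $X$ to one of $X'$ \emph{allowed} if the
lines cover a pair $(c,c')\in\rho$ and the map is affine of slope $g(c,c')$.
Every allowed map extends to a bilipschitz homeomorphism
$\theta\colon X\to X'$ that is allowed on every boundary line. The
bilipschitz constant depends only on $\Sigma,\Sigma',K$.
\end{lemma}

\begin{proof}
We tile $X$ and $X'$ by corresponding convex polygons, using two
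constructions available on both sides.

First, given a seam, one of its halves, and a boundary circle $c$, choose a
unit segment on a line over $c$ in that half. Join its ends to the ends of
the seam by two bridges, forming a convex quadrilateral. We call this
\emph{inserting} a line over $c$ beyond the seam. Make these choices
equivariantly. Then a constant $D$ bounds the lengths of these bridges and of
all sides of hexagons.

Second, let $a$ be a bridge of length at most $D$ with ends $p_1\in\ell_1$
and $p_2\in\ell_2$, and let $H$ be one of its halves. Let
$q_j\in\ell_j\cap H$ be an endpoint of a seam with $d(p_j,q_j)\ge D_1$.
Intersect $H$ with the union of the hexagons that meet $a$ or have a side in
one of the segments $[p_j,q_j]$. If $D_1$ is large in terms of $D$, the
result is a convex polygon with successive sides
\[
a,\ [p_1,q_1],\ s_0,\ L_1,\ s_1,\ \dots,\ L_m,\ s_m,\ [q_2,p_2],
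\qquad m\ge2.
\]
Here the $s_i$ are seams and the $L_i$ lie on distinct new boundary lines. We
can increase $m$ by any amount by attaching beyond $s_1$ a strip of hexagons
that turns alternately left and right. A boundary line meets at most three
hexagons of this strip, and two boundary lines meet at most two common
hexagons. So the lengths of the $L_i$ have a bound $E\ge\max(D,1)$ that is
independent of $q_1$, $q_2$ and the strip.

Now suppose that we have bridges $a,a'$ of length at most $D$, with ends
$p_j\in\ell_j$ and $p'_j\in\ell'_j$, and allowed maps
$\theta_{\ell_j}\colon\ell_j\to\ell'_j$ such that
\begin{equation}\label{eq:corner}
d(\theta_{\ell_j}(p_j),p'_j)\le(K+1)E.
\end{equation}
Take halves of $a$ and $a'$ that correspond under the orientations. Put
$d=K(D_1+(K+2)E)$. Choose $q_j$ at distance between $d$ and $d+D$ from $p_j$,
and choose $q'_j$ within $D$ of $\theta_{\ell_j}(q_j)$. Then
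$d(p'_j,q'_j)\ge D_1$. The second construction gives two polygons of bounded
size, and we arrange that they have the same $m$.

For $1\le i\le m$, insert beyond $s_i$ a line whose circle is related to that
of $L'_i$. Insert beyond $s'_{i-1}$ a line whose circle is related to that of
$L_i$. Call the new boundary segments $N_i$ and $N'_i$. The sequences
\[
L_1,N_1,\dots,L_m,N_m\qquad\text{and}\qquad N'_1,L'_1,\dots,N'_m,L'_m
\]
are related term by term. For each new pair of lines choose the allowed map
that matches the initial points of these segments. All the new pairs of
bridges have length at most $D$ and satisfy \eqref{eq:corner}, so the process
can be repeated beyond them.

To start, take a seam ending on the given line of $X$. By the first
construction there is a bridge in $X'$ from near the image of its endpoint to
a line related to the line at its other end. Apply the process to both
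halves.

The resulting polygons have bounded diameter and their corners lie in a fixed
finite set of orbits. They therefore form locally finite tilings of $X$ and
$X'$ with finitely many shapes. Map corresponding polygons to each other by
uniformly bilipschitz maps that are affine on sides. This gives a bilipschitz
homeomorphism $\theta_1$ which on each boundary line $\ell$ is uniformly close
to the chosen allowed map $\theta_\ell$. Finally, on disjoint collars
$\ell\times[0,\delta]$, precompose $\theta_1$ with
\[
(t,u)\longmapsto
\bigl((1-u/\delta)\,\theta_1^{-1}\theta_\ell(t)+(u/\delta)\,t,\ u\bigr).
\]
These maps are uniformly bilipschitz, since $\theta_1^{-1}\theta_\ell$ is
increasing, uniformly bilipschitz, and uniformly close to the identity.
\end{proof}

Reversing the orientation of $\Sigma'$ gives the same result when all slopes
are negative. If some circles carry no conditions, we can also mix signs.

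\begin{lemma}\label{le:signs}
Suppose that each of $\Sigma,\Sigma'$ has a non-empty set of boundary circles
declared \emph{free}. Let $\rho$ be a relation between the other circles in
which they all occur, and let $g\colon\rho\to\R$ satisfy $1/K\le|g|\le K$.
Every allowed map extends to a Lipschitz map $\theta\colon X\to X'$ that
matches the non-free lines bijectively by allowed maps. It has a Lipschitz
quasi-inverse $\bar\theta$ that is its exact inverse on these lines. All
constants depend only on $\Sigma,\Sigma',K$.
\end{lemma}

\begin{proof}
Let $\hat\Sigma$ be the mod $2$ homology cover of $\Sigma$. Its deck group is
not cyclic, so each circle $c$ has at least two preimages. Give signs to the
preimages of each non-free $c$, using exactly the signs taken by
$g(c,\cdot)$. Do this so that the circle under the given line has the sign of
the given map. Relate a preimage of $c$ to $c'$ when its sign is that of
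$g(c,c')$, and assign it the slope $|g(c,c')|$. Relate all free circles to all
free circles, with slope $1$.

Since $\hat\Sigma$ has a free circle, it deformation retracts onto a graph
consisting of the non-free circles, each joined by an arc to the vertex of a
wedge of circles. Reflecting the negative circles defines an isometric
involution of this graph. Lift it to an involution of the covering tree, and
compose with the lifted retraction. We get a Lipschitz map $J\colon X\to X$
with $J^2$ a bounded distance from the identity. It permutes the lines over
each non-free circle of $\hat\Sigma$ isometrically, and reverses orientation
exactly over the negative circles.

If $\theta_0$ is the given map, Lemma~\ref{le:slopes} extends $\theta_0J$ to a
homeomorphism $\theta_1$. Take $\theta=\theta_1J$ and
$\bar\theta=J\theta_1^{-1}$.
\end{proof}

\begin{lemma}\label{le:shear}
Assign to each boundary line of $X$ a number in $[-K,K]$. There is a
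Lipschitz function $X\to\R$ that is affine with the assigned slope on each
boundary line. Its Lipschitz constant depends only on $\Sigma$ and $K$.
\end{lemma}

\begin{proof}
The slopes prescribe increments along the three boundary sides of each
hexagon, with sum at most $C=C(\Sigma,K)$ in absolute value. We choose
increments along seams so that the sum around every hexagon is zero. In a
first hexagon, divide the required correction equally among the three seams.
Each later hexagon inherits an increment of size at most $C$ on one seam.
Divide its correction, of size at most $2C$, equally between the other two.
All increments on seams then have size at most $C$. Integrate along the
sides, and extend over each hexagon by coning.
\end{proof}

\section{Pieces and walls}\label{sec:walls}

Fix Riemannian metrics on our graph manifolds. In $\tilde M$, a lift of a
block is a \emph{piece} and a lift of a glued torus is a \emph{wall}. They are
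the vertices and edges of $BS(M)$. Components of $\partial\tilde M$ are not
walls. The piece $v$ is a product $X_v\times F_v$, and its \emph{fibers} are
the sets $\{x\}\times F_v$. A wall is an affine space of dimension $k+1$,
convex in the product metric of either adjacent piece.

We call distance in these product metrics \emph{intrinsic}. By cocompactness,
it is bounded by a function of the distance in $\tilde M$, and the family of
walls is uniformly locally finite. Distinct boundary lines of $X_v$ diverge
uniformly and have uniformly bounded projections to each other. This gives
the following facts, with bounds depending on $r$.
\begin{itemize}
\item[(W1)] The points within $r$ of two given walls of a piece lie in a
bounded neighborhood of one of its fibers.
\item[(W2)] If exactly one wall separates the walls $W$ and $W^*$, then the
points of $W$ within $r$ of $W^*$ lie in a bounded neighborhood of an affine
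subspace of $W$ of dimension $k-1$.
\end{itemize}
For (W2), apply (W1) on both sides of the middle wall, where the two fiber
directions meet in dimension $k-1$.

\begin{proposition}\label{pr:walls}
Let $M,M'$ be graph manifolds of the same dimension, and let
$f\colon\tilde M\to\tilde M'$ be a quasi-isometry. Then $f$ takes pieces,
walls and fibers uniformly Hausdorff close to pieces, walls and fibers. It
induces a color-preserving isomorphism $\phi\colon BS(M)\to BS(M')$ and
uniform quasi-isometries $\theta_v\colon X_v\to X_{\phi v}$. If $v$ is white,
then $\theta_v$ preserves the orientations of all boundary lines or reverses
them all.
\end{proposition}

In dimension three, preservation of pieces is due to Kapovich and Leeb
\cite{KL1,KL2}, who use nonpositive curvature. Walls can be distorted when
$n\ge4$ \cite{FLS}, so we give a proof that does not need curvature. It uses
the principle that sets of subexponential growth are hard to separate with;
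compare \cite{BGT} and the counting argument of \cite{HS}. In this section
$C$ denotes constants depending only on $M$, $M'$ and the constants of $f$.

\begin{lemma}\label{le:sublinear}
Let $\sigma(R)$ be the largest number of walls separating $f(x,y)$ from
$f(x',y)$, where $(x,y)$ and $(x',y)$ lie in one piece and $d(x,x')\le R$.
Then $\sigma(R)=o(R)$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon>0$ and arbitrarily long unit speed geodesics
$\alpha\colon[0,R]\to X_v$, with $R$ an integer, such that more than
$4\epsilon R$ walls separate $f(\alpha(0),0)$ from $f(\alpha(R),0)$. Here we
have chosen the origin of $F_v$ suitably. Fix a positive integer $r$, put
$Q=\{0,\dots,r\}^k$, and define $h(t,y)=f(\alpha(t),y)$ on
$\{0,\dots,R\}\times Q$. Let $C$ bound the distance between the images of
points at $\ell^\infty$-distance one. The constants below may depend on
$\epsilon$, but not on $r$ or $R$.

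Number the separating walls $W_i$ in order. For large $R$ there are at least
$3\epsilon R$ indices $i$ such that $W_{i\pm2}$ are defined and $W_i$
separates $h(\{0\}\times Q)$ from $h(\{R\}\times Q)$. We use only these
indices. Let $S_i$ be the set of grid points mapped within $C$ of $W_i$. Each
grid point lies in a bounded number of the $S_i$.

Fix $y\in Q$ and put $\tau=\lceil4/\epsilon\rceil$. Call $i$ \emph{bad} if
some $(t,y)\in S_i$ maps farther than $C(\tau+1)$ from both $W_{i-2}$ and
$W_{i+2}$. If $i<j$ are bad because of times $t$ in one interval of length
$\tau$, then $j=i+1$. Otherwise the image of that interval would come within
$C$ of $W_{i+2}$. So at most $2(R/\tau+1)\le\epsilon R$ indices are bad.

Choose a lattice path $P$ from $0$ to $y$ of length at most $kr$. The rectangle
$\{0,\dots,R\}\times P$ has at most $(R+1)(kr+1)$ points. For a suitable
$C_1$, it therefore contains at most $C_1r$ points of $S_i$ for all but
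$\epsilon R$ indices $i$. The set $S_i$ meets every lattice path in the
rectangle from $t=0$ to $t=R$. By planar duality it contains a path in the
rectangle, with diagonal steps allowed, from some $(t_0,0)$ to some $(t,y)$.

So for each $y$ there are at least $\epsilon R$ indices $i$, not bad, for
which $h(t_0,0)$ and $h(t,y)$ are within $C$ of points of $W_i$ at intrinsic
distance at most $C_2r$. This gives at least $\epsilon Rr^k$ quadruples
$(t_0,i,t,y)$.

On the other hand, there are $R+1$ choices of $t_0$, and then boundedly many
choices of $i$. By (W2), the point $h(t,y)$ is close to an intrinsic ball of
radius $C_2r$ in one of two affine subspaces of dimension $k-1$. So there are
at most $C_3Rr^{k-1}$ quadruples. This is a contradiction for large $r$.
\end{proof}

A \emph{random ray} from $x\in X_v$ is a sequence $\alpha(t)$ with
$\alpha(0)=x$ that visits the centers of hexagons along a uniformly random
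non-backtracking path in the dual tree. Its steps have bounded length. For
$t\ge1$ the point $\alpha(t)$ is uniformly distributed on $3\cdot2^{t-1}$
centers.

\begin{lemma}\label{le:random}
For each $s$ there is $C_s$ such that, for every $(x,y)$ in a piece and every
wall $W$ of $\tilde M'$, a random ray from $x$ satisfies
\[
\Pr\bigl[d(f(\alpha(t),y),W)\le s\bigr]\le C_s2^{-t/2}.
\]
\end{lemma}

\begin{proof}
Consider a path of length $L$ with both ends in $W$, each of whose points is
separated from $W$ by at most $j$ walls. Its ends have intrinsic distance at
most $C^{j+1}L$. Indeed, replace every excursion into a piece of greatest
depth by a segment in the wall through which it entered. This lowers the
depth by one and multiplies length by at most $C$.

Suppose that $x',x''$ are possible values of $\alpha(t)$, with $f(x',y)$ and
$f(x'',y)$ within $s$ of points $p',p''\in W$. Following the image of
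$[x',x'']\times\{y\}$ gives such a path from $p'$ to $p''$ with
\[
L\le C(t+s+1),\qquad j\le\sigma(Ct)+C(s+1).
\]
By Lemma~\ref{le:sublinear}, the points $p'$ thus lie in a set of intrinsic
diameter $e^{o(t)}$, uniformly for fixed $s$. Since $W$ has polynomial growth
and $f$ is a quasi-isometry, there are only $e^{o(t)}$ such values $x'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:walls}]
The bound in Lemma~\ref{le:random} is summable, and rays have bounded steps.
So for each $s$ there is $D(s)\ge s$ with the following property.
\begin{itemize}
\item[$(*)$] If $d(f(x,y),W)>D(s)$, then with probability at least $3/4$ all
the points $f(\alpha(t),y)$ lie on the same side of $W$, at distance greater
than $s$ from it.
\end{itemize}

Say that a wall \emph{$D$-splits} a set if the set has points farther than
$D$ from the wall on both sides. A non-empty set $Y$ that no wall $D$-splits
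lies within $D$ of a piece. To see this, start at a piece containing a point
$p\in Y$. Whenever a point of $Y$ is farther than $D$ from the current piece,
cross the wall leading toward it. We never cross a wall twice. The process
stops, since otherwise $p$ would eventually lie more than $D$ behind the wall
being crossed.

\emph{Step 1: the image of a fiber is near a piece.} Put $D_0=D(1)$. Suppose
that $f(x,y)$ and $f(x,y')$ lie farther than $D_0$ from $W$ on opposite
sides. By $(*)$, with probability at least $1/2$, the points $f(\alpha(t),y)$
and $f(\alpha(t),y')$ stay on opposite sides for all $t$. Their distance is
bounded, so they stay a bounded distance from $W$. This contradicts
Lemma~\ref{le:random}. Thus no wall $D_0$-splits the image of a fiber.

\emph{Step 2: the image of a piece is near a piece.} Put $D_1=D(D_0)$. Suppose
that $W$ $D_1$-splits $f(X_v\times F_v)$. Let $H_1,H_2$ be its closed sides,
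and let $f(x_j,y_j)\in H_j$ be farther than $D_1$ from $W$. By Step~1,
$f(\{x_j\}\times F_v)$ lies within $D_0$ of $H_j$. Hence for each $y$ there is
a point $p(y)\in W$ at bounded distance from both $f(x_1,y)$ and $f(x_2,y)$.
This bound, and the constants $c,C'$ below, may depend on $x_1,x_2$.

Let $X_j\times F_j\subset H_j$ be the piece adjacent to $W=\ell_j\times F_j$.
Define $\pi_j\colon H_j\to\ell_j$ on this piece by nearest point projection in
$X_j$. Beyond any other wall $\ell\times F_j$, let $\pi_j$ be a constant in the
projection of $\ell$. Extend $\pi_j$ to the $D_0$-neighborhood of $H_j$ using
nearest points of $W$. It takes points at bounded distance to points at
bounded distance.

The map $p\colon\Z^k\to W$ is intrinsically Lipschitz, and boundedly many
points map to any unit ball. The map $(\pi_1,\pi_2)\colon W\to\R^2$ is an
affine surjection. Let $a_j$ be the diameter of $\pi_jp(\{0,\dots,r\}^k)$.
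Comparing volumes gives
\[
r^k\le C'r^{k-1}(a_1+1)(a_2+1).
\]
Take $r=t^3$ with $t$ large. We find an index $j$ and a lattice path $P$ of
length at most $kt^3$, whose ends have $\pi_jp$-images at least $ct^{3/2}$
apart.

Take a random ray from $x_j$. With probability at least $3/4$, all the points
$f(\alpha(i),y_j)$ lie in $H_j$, farther than $D_0$ from $W$. Suppose this
happens. By Step~1 every set $f(\{\alpha(i)\}\times F_v)$ lies within $D_0$ of
$H_j$. Consequently $\pi_jf(\alpha(t),y)$ is within $C't$ of $\pi_jp(y)$ for
every $y$. For large $t$, the ends of $f(\{\alpha(t)\}\times P)$ therefore have
$\pi_j$-images at least $t$ apart.

By Step~1, $f(\{\alpha(t)\}\times F_v)$ lies within $D_0$ of a piece, and this
piece is in $H_j$. It must be $X_j\times F_j$, since the other pieces in $H_j$
have bounded $\pi_j$-image. So $P$ gives a sequence in $X_j$ with bounded
steps and a long projection to $\ell_j$. The seams ending on $\ell_j$ cut
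$X_j$ into regions of bounded projection, so this sequence crosses one of
them. Thus $d(f(\alpha(t),y),W)\le C$ for some $y\in P$.
Lemma~\ref{le:random} now gives
\[
3/4\le C(kt^3+1)2^{-t/2},
\]
which is false for large $t$. So the image of a piece lies within $D_1$ of a
piece.

\emph{Step 3: walls, fibers and colors.} No piece lies in a bounded
neighborhood of another. Applying Step~2 also to a quasi-inverse gives a
bijection $\phi$ of pieces, with uniform Hausdorff bounds. Neighborhoods of
adjacent pieces meet in a neighborhood of their wall. Neighborhoods of
non-adjacent pieces meet near a fiber, by (W1). Since $\R^{k+1}$ does not
coarsely embed in $\R^k$, the map $\phi$ is a tree isomorphism and walls are
preserved. Every fiber is uniformly close to two walls of its piece, so (W1)
shows that fibers are preserved. This gives the maps $\theta_v$.

In the Cantor set of ends of $X_v$, identify the two ends of each line
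belonging to a wall. If $v$ is white, the quotient is a circle. If $v$ is
black, it is disconnected, as a bridge between two lines belonging to
$\partial\tilde M$ shows. The map $\theta_v$ induces a homeomorphism of these
quotients, so colors are preserved. In the white case, the two ends of a line
are the two one-sided limits at the corresponding point of the circle. The
last assertion follows, since a homeomorphism of circles is monotone.
\end{proof}

\section{Graph manifolds of any dimension}\label{sec:main}

Choose the metrics on the base surfaces so that their boundary circles have
length one. Let $e$ be a directed edge of $\Gamma(M)$ from $v$ to $w$, with
reverse $\bar e$ and gluing torus $T_e$. Projection to the oriented boundary
circle of $\Sigma_w$ defines a functional on $H_1(T_e;\R)=F_v+F_w$ with kernel
$F_w$. Let $\mu_e$ be its restriction to $F_v$, so that $\ker\mu_e=U_e$.

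We regard $\Gamma(M)$ as a \emph{linear graph}: it carries the colors, the
spaces $F_v$, the functionals $\mu_e$, and the identifications
$U_e=U_{\bar e}$. These data lift to $BS(M)$. Note that $M$ is spanning exactly
when the $\mu_e$ span $F_v^*$ at each vertex.

\begin{definition}\label{def:bisim}
A \emph{match} is a tuple $a=(v,v',A,\varepsilon)$, where $v\in\Gamma(M)$ and
$v'\in\Gamma(M')$ have the same color, $A\colon F_v\to F_{v'}$ is a linear
isomorphism, and $\varepsilon=\pm1$. It is \emph{joined} to
$b=(w,w',B,\eta)$ along edges $e$ from $v$ to $w$ and $e'$ from $v'$ to $w'$
if:
\begin{enumerate}
\item $\mu_{e'}A=c\mu_e$ and $\mu_{\bar e'}B=\bar c\mu_{\bar e}$ for some real
numbers $c,\bar c$;
\item $A=B$ on $U_e$;
\item $\bar c$ has sign $\varepsilon$ if $v$ is white, and $c$ has sign $\eta$
if $w$ is white.
\end{enumerate}

A \emph{bisimulation} is a non-empty set $\RR$ of matches such that, for each
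$a=(v,v',A,\varepsilon)\in\RR$, every edge at $v$ and every edge at $v'$
occurs in a pair along which $a$ is joined to a member of $\RR$. A set of
matches is \emph{bounded} if $\|A\|$ and $\|A^{-1}\|$ are bounded on it. The
linear graphs are \emph{boundedly bisimilar} if there is a bounded
bisimulation.

A \emph{bounded isomorphism} is an isomorphism
$\phi\colon BS(M)\to BS(M')$ together with a bounded family of matches
$(v,\phi v,A_v,\varepsilon_v)$, one for each vertex, joined along every pair
$(e,\phi e)$.
\end{definition}

When $n=3$ we have $U_e=0$. Take an ordinary bisimulation of two-colored
graphs, and equip each related pair with all choices of $A=\pm1$ and
$\varepsilon=\pm1$. Given $a$ and $(e,e')$, we can choose $B$ and $\eta$ to
satisfy both sign conditions, whatever the colors. So in dimension three
bounded bisimilarity is the bisimilarity of \cite{BN}.

\begin{theorem}\label{th:main}
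Let $M$ and $M'$ be graph manifolds of dimension $n$. If $n\le4$, or if $M$
is spanning, the following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric.
\item $BS(M)$ and $BS(M')$ are boundedly isomorphic.
\item $\Gamma(M)$ and $\Gamma(M')$ are boundedly bisimilar.
\end{enumerate}
For arbitrary $M$ and $M'$, conditions (2) and (3) are equivalent and imply
(1). If $M$ is closed or $n=3$, they imply that $\tilde M$ and $\tilde M'$
are bilipschitz homeomorphic.
\end{theorem}

\begin{proof}
The matches of a bounded isomorphism project to a bounded bisimulation, so
(2) implies (3).

\emph{From a bisimulation to a map.} Let $\RR$ be a bounded bisimulation. If
$a,b\in\RR$ are joined along $(e,e')$, then $A$ and $B$ together define an
isomorphism $L\colon H_1(T_e;\R)\to H_1(T_{e'};\R)$. The maps $L^{\pm1}$ are
uniformly bounded. In the product coordinates of the blocks $v$ and $v'$,
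\begin{equation}\label{eq:L}
L(t,y)=(\bar c\,t,\ Ay+t\xi),
\end{equation}
where $|\bar c|^{\pm1}$ and $\|\xi\|$ are bounded by a constant $K$.

We define $\Phi\colon\tilde M\to\tilde M'$ one piece at a time. Suppose that a
piece $X\times F$ over $v$ is to be sent to a piece $X'\times F'$ over $v'$,
using $a\in\RR$. Suppose that $\Phi$ is already given on one wall, by an affine
map whose linear part comes from a match $b_0\in\RR$ joined to $a$ along
$(e_0,e'_0)$. For the first piece, choose such data arbitrarily.

Choose a relation $\rho$ between the edges at $v$ and at $v'$ in which all
edges occur, and for each pair in $\rho$ a member of $\RR$ joined to $a$ along
it. Include $(e_0,e'_0)$, with the match $b_0$. These edges are the glued
boundary circles of the two bases, and each pair in $\rho$ has data
$\bar c,\xi$ as in \eqref{eq:L}.

If $v$ is white, all the slopes $\bar c$ have sign $\varepsilon$, and we apply
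Lemma~\ref{le:slopes}. If $v$ is black, we apply Lemma~\ref{le:signs}, with
the unglued circles free. In both cases we obtain $\theta\colon X\to X'$
extending the given map of one line and having the slopes $\bar c$.
Lemma~\ref{le:shear}, applied to each coordinate, gives a Lipschitz map
$\beta\colon X\to F'$ with the appropriate derivative $\xi$ on each glued
line. Put
\[
\Phi(x,y)=(\theta(x),\ Ay+\beta(x)),
\]
after adding a constant to $\beta$ so that this agrees with the given map. On
every other wall of the piece, $\Phi$ is affine with linear part
\eqref{eq:L}. Since the gluings are affine, the induction continues.

The construction produces a bounded isomorphism, proving (2). The map $\Phi$
is continuous and uniformly Lipschitz on pieces, hence Lipschitz. The maps
\[
(x',y')\longmapsto
\bigl(\bar\theta(x'),\ A^{-1}(y'-\beta\bar\theta(x'))\bigr),
\]
with $\bar\theta=\theta^{-1}$ at white vertices, invert $\Phi$ on walls. They
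fit together to a Lipschitz quasi-inverse, proving (1).

If $M$ is closed, every vertex is white and $\Phi$ is a bilipschitz
homeomorphism. If $n=3$, we saw that the sign conditions can be imposed at
black vertices too. We then use Lemma~\ref{le:slopes} there as well, relating
all free circles with slope $\varepsilon$, and reach the same conclusion.

\emph{From a quasi-isometry to linear maps.} Let $f$ be a quasi-isometry, and
let $\phi$ and $\theta_v$ be as in Proposition~\ref{pr:walls}. For white $v$,
let $\varepsilon_v$ record whether $\theta_v$ preserves the orientations of
lines. For black $v$ put $\varepsilon_v=1$. Restricting $f$ to a fiber of $v$
gives a quasi-isometry $\psi_v\colon F_v\to F_{\phi v}$ with uniform
constants. A different fiber changes $\psi_v$ by a bounded amount.

Abelian groups are amenable, so there is a mean $\mean$ on the functions of
$r>0$ that are bounded near infinity, which is invariant under dilations of
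$r$ and vanishes on functions tending to zero at infinity. Define
\[
A_v(u)=\mean\left(\frac{\psi_v(ru)-\psi_v(-ru)}{2r}\right).
\]
This does not depend on the fiber or the origins. It satisfies
$A_v(tu)=tA_v(u)$ for all real $t$, and $\|A_v(u)\|\le K\|u\|$ for a uniform
$K$.

Let $e$ go from $v$ to $w$. For $u\in U_e$ we can compute both $A_v(u)$ and
$A_w(u)$ along one line in the wall $e$. Hence
\begin{equation}\label{eq:agree}
A_v(u)=A_w(u)\in U_{\phi e}\qquad(u\in U_e).
\end{equation}
The map $\theta_w$ induces a uniform quasi-isometry $g\colon\R\to\R$ between
the boundary lines belonging to $e$ and $\phi e$. With suitable origins,
\begin{equation}\label{eq:coarse}
\mu_{\phi e}(\psi_v(u))=g(\mu_e(u))+O(1).
\end{equation}
Taking means and using dilation invariance gives
\begin{equation}\label{eq:mu}
\mu_{\phi e}A_v=c_e\mu_e,\qquad
c_e=\mean\left(\frac{g(r)-g(-r)}{2r}\right).
\end{equation}
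The difference $g(r)-g(-r)$ has constant sign for large $r$. So, after
enlarging $K$, we have $1/K\le|c_e|\le K$. If $w$ is white, $c_e$ has sign
$\varepsilon_w$. It remains to obtain linearity and a lower bound for $A_v$.

Take finitely many edges at $v$ that represent all the functionals at $v$ and
at $\phi v$. Functionals fail to span exactly when they are all bounded on
some unbounded set. So \eqref{eq:coarse} shows that the functionals span at
$v$ if and only if they span at $\phi v$.

If they span, \eqref{eq:mu} shows that $A_v$ is linear. It also shows that
$\|A_vu\|$ is comparable to $\|u\|$. The comparison is uniform, since only
finitely many families of functionals occur.

If they do not span, our hypothesis gives $k=2$. Then all the $U_e$ at $v$ are
one line $U$, and all those at $\phi v$ are one line $U'$. The map $\psi_v$
induces a uniform quasi-isometry $U\to U'$. As for $g$, it follows that
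$A_v|_U$ is linear with stretch factor bounded above and below. Replace $A_v$
by the linear map that agrees with it on $U$ and on a unit vector normal to
$U$. Equations \eqref{eq:agree} and \eqref{eq:mu} still hold. The new map is
triangular, with bounded entries and with diagonal entries bounded away from
zero.

In both cases the matches $(v,\phi v,A_v,\varepsilon_v)$ form a bounded
isomorphism. So (1) implies (2).
\end{proof}

\begin{question}
Does (1) imply (3) for all graph manifolds?
\end{question}

\section{Linear graphs}\label{sec:graphs}

Each $F_v$ contains the lattice $\Z^k$, and the identifications
$U_e=U_{\bar e}$ preserve lattice points. Conversely, take a finite connected
graph with at least one edge, primitive integral functionals $\mu_e$, and
lattice-preserving identifications of their kernels. These data come from a
closed graph manifold. Use bases of genus two with a boundary circle
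$\partial_e$ for each directed edge $e$, and choose lattice vectors $u_e$ with
$\mu_e(u_e)=1$. Extend the given identification to a gluing by
$u_e\mapsto\partial_{\bar e}$ and $\partial_e\mapsto u_{\bar e}$.

\subsection{Examples in dimension four}
Here the $U_e$ are lines in a plane. For $p\ge1$, let $M_p$ be a closed graph
manifold with one vertex, whose lines are spanned by $(p,0)$, $(0,1)$ and
$(p,1)$, and with one loop identifying each of the three pairs of lines. The
first statement below should be compared with \cite{Smirnov}.

\begin{corollary}\label{cor:examples}
All closed four-dimensional graph manifolds with exactly two lines at each
vertex have bilipschitz homeomorphic universal covers. The groups
$\pi_1(M_p)$ are pairwise non-quasi-isometric.
\end{corollary}

\begin{proof}
For the first statement, take the finitely many matches that send the
primitive vectors of the two lines to primitive vectors of the two lines.
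Given such a match and an edge, complete the edge to a pair $(e,e')$ with
$AU_e=U_{e'}$. This determines $B$ on $U_{\bar e}$. Its sign on the other
line, and the sign $\eta$, can be chosen to meet the sign conditions. So these
matches form a bounded bisimulation.

For the second, suppose there is a bisimulation between $\Gamma(M_p)$ and
$\Gamma(M_q)$, with $p<q$. The three listed vectors satisfy a linear relation
with coefficients $\pm1$. So each match sends them, in some order, to $\pm t$
times the listed vectors for $M_q$, for a single $t>0$. Let $m(U)$ be the
divisibility of the listed vector on $U$. If matches with parameters $t$ and
$t_1$ are joined along $(e,e')$, then
\[
t\,\frac{m(U_{e'})}{m(U_e)}=t_1\,\frac{m(U_{\bar e'})}{m(U_{\bar e})}.
\]
Choose $e'$ with $m(U_{e'})=q$ and $m(U_{\bar e'})=1$. Then $t_1\ge tq/p$.
Repeating this shows that the bisimulation is unbounded.
\end{proof}

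\subsection{Deciding bounded bisimilarity}
A graph manifold is given to an algorithm by its base surfaces and integral
gluing matrices.

\begin{theorem}\label{th:decide}
There is an algorithm which, given graph manifolds $M$ and $M'$ of the same
dimension $n$, with $n\le4$ or $M$ rigid, decides whether $\pi_1(M)$ and
$\pi_1(M')$ are quasi-isometric.
\end{theorem}

\begin{proof}
The case $n=3$ is in \cite{BN}, so let $k\ge2$. A non-zero vector in all the
$U_e$ at a vertex would give a shear preserving them, so rigid manifolds are
spanning. By Theorem~\ref{th:main} we must decide bounded bisimilarity.

We need only consider matches that carry the set of hyperplanes at $v$ onto
the set at $v'$. Say that $(v,v',A,\varepsilon)$ and $(v,v',A_1,\varepsilon)$
have the same \emph{mode} if $A^{-1}A_1$ acts by positive scalars on each
$U_e$ and each $F_v/U_e$. Under either hypothesis a mode is determined by
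$v,v',\varepsilon$, the bijection of hyperplanes, and at most two signs for
each hyperplane. So the number of modes has a computable bound $m$.

Write $ta$ for the match $a$ with $A$ replaced by $tA$. We claim that if there
is a bounded bisimulation $\RR$, then there is one of the form
\begin{equation}\label{eq:segments}
\{\,ta_i : 1\le i\le2m,\ 1/T\le t\le T\,\}.
\end{equation}
The existence of a bisimulation of this form is a first-order sentence about
the real field with rational coefficients. Such sentences are decidable by
Tarski's theorem \cite{Tarski}, so the claim finishes the proof.

For a hyperplane $U$ at $v$ put
\[
s_U(a)=\frac1{k-1}\log\bigl|\det(A\colon U\to AU)\bigr|,
\]
computing the determinant in lattice bases. Then $s_U(ta)=s_U(a)+\log t$. If
$a$ and $b$ are joined along $(e,e')$, then $s_{U_e}(a)=s_{U_{\bar e}}(b)$.
Moreover, any two matches that have the modes of $a$ and $b$ and satisfy this
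equation are joined along $(e,e')$.

In each mode that meets $\RR$, choose matches $a^+$ and $a^-$ such that, for
every $U$, the numbers $s_U(a^+)$ and $s_U(a^-)$ are the supremum and infimum
of $s_U$ on the members of $\RR$ in that mode. This is possible. Either the
mode consists of the positive multiples of one match, or $k=2$ and there are
at most two lines, which can be scaled independently. Let $D$ be the largest
of all the numbers $|s_U(a^\pm)|$. We show that the matches $ta^\pm$ with
$|\log t|\le D$ form a bisimulation.

Fix one of these matches $a$, and an edge at $v$ or at $v'$. The mode and the
edge determine a hyperplane $U$ at $v$. With $x=s_U(a)$ we have
\[
s_U(a^-)-D\le x\le s_U(a^+)+D.
\]
Suppose that $x\ge0$. Take a sequence in $\RR$, in the mode of $a$, along which
$s_U$ tends to $s_U(a^+)$. Each term is joined to a member of $\RR$ along a
pair containing the given edge. Pass to a subsequence on which the pair
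$(e,e')$ and the mode of the second match are constant. Let $b^+$ be the upper
match chosen in that mode. Then $s_U(a^+)\le s_{U_{\bar e}}(b^+)$, and so
\[
-D\le x-s_{U_{\bar e}}(b^+)\le D.
\]
Let $\log t$ be the middle quantity. Then $tb^+$ belongs to our set and is
joined to $a$ along $(e,e')$. If $x<0$, argue in the same way with infima. This
proves the claim.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

Blondel and Tsitsiklis \cite{BT} showed that boundedness of a finitely
generated matrix semigroup is undecidable. We include a short variant, using
their device of a rank one resetting matrix, to keep the dimension small.

\begin{lemma}\label{le:matrices}
No algorithm decides whether a finite set of rational $6\times6$ matrices
generates a bounded semigroup.
\end{lemma}

\begin{proof}
We reduce from Post's undecidable correspondence problem \cite{Post}. It asks,
for pairs $(u_i,v_i)$ of non-empty words in the digits $1,2$, whether some
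non-empty concatenation $(u,v)$ of the pairs has $u=v$. Put
\[
N_i=\begin{pmatrix}
1&0&0\\ 0.u_i&10^{-|u_i|}&0\\ 0.v_i&0&10^{-|v_i|}
\end{pmatrix},
\]
where $0.u$ is a decimal fraction. A product $N$ of the $N_i$ has the same form
for the concatenated pair $(u,v)$. In particular these products are bounded.

Let the $N_i$ act on the six-dimensional space of symmetric matrices by
$S\mapsto N_iSN_i^T$. Put $S_0=\operatorname{diag}(1,-10^{-3},0)$ and
$\omega(S)=S_{11}-S_{22}+2S_{23}-S_{33}$. Then
\begin{equation}\label{eq:omega}
\omega(NS_0N^T)=1-(0.u-0.v)^2+10^{-3-2|u|}.
\end{equation}
This exceeds $1$ if $u=v$. If $u\ne v$, it lies in $[0,1]$, since
$|0.u-0.v|\ge\frac7{90}10^{-|u|}$.

Add the generators $S\mapsto\omega(S)N_iS_0N_i^T$. Every product of generators
is a uniformly bounded operator times a product of numbers \eqref{eq:omega},
and each of these numbers is an eigenvalue of some product. So the semigroup
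is bounded exactly when the correspondence problem has no solution.
\end{proof}

\begin{theorem}\label{th:undecide}
For each $n\ge15$, no algorithm decides whether two closed graph manifolds of
dimension $n$ have quasi-isometric fundamental groups.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_s$ be rational $6\times6$ matrices with common denominator
$q$. We construct $M$ and $M'$ whose groups are quasi-isometric exactly when
the $P_i$ generate a bounded semigroup. The construction uses the triangle
inequality to force distortion, as in the groups of Brady and Bridson
\cite{BB}.

\emph{The manifolds.} Put $V=\R^6$ and $Z=\R^{n-14}$, and let $z$ be the first
basis vector of $Z$. Every vertex space will be $V\oplus V\oplus Z$.

Let $\iota,\kappa\colon V\to V\oplus V$ embed $\Z^6$ as direct summands of
$\Z^{12}$, and let $\chi\in V^*$ be integral. A \emph{link} from $(v,\iota)$ to
$(w,\kappa)$ with \emph{twist} $\chi$ is the following path of six edges,
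through five new vertices. Extend $\iota$ and $\kappa$ to lattice automorphisms
of $V\oplus V$. These give coordinates $(y,y',\zeta)$ on $F_v$ and $F_w$, in
which $\iota$ and $\kappa$ become $y\mapsto(y,0,0)$. At both ends of the $j$th
edge the functional $\mu$ is $y'_j$. The identification of kernels is the
identity in coordinates, except that on the last edge it is
\[
(y,y',\zeta)\longmapsto(y,y',\zeta+\chi(y)z).
\]
The fiber spaces along the link thus intersect in $\iota(V)\oplus Z$, and
$\iota(y)$ is identified with $\kappa(y)+\chi(y)z$.

Start with vertices $h_1,\dots,h_q$, and put $\kappa(y)=(y,0)$. For each tuple
$(a,b,c,P,\chi)$ in the list below, add a vertex with three links. They use the
embeddings
\[
y\mapsto(y,0),\qquad y\mapsto(y,Py),\qquad y\mapsto(0,y),
\]
lead to $(h_a,\kappa)$, $(h_b,\kappa)$, $(h_c,\kappa)$, and have twists
$0,0,\chi$, respectively. The tuples are:
\begin{itemize}
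\item[(i)] $(j,1,j+1,I,0)$ for $1\le j<q$;
\item[(ii)] $(q,q,1,2qP_i,0)$ for $1\le i\le s$;
\item[(iii)] $(1,1,1,I,\chi)$ for each coordinate functional $\chi$.
\end{itemize}
Realize this linear graph by a closed manifold $M$ as in
Section~\ref{sec:graphs}, choosing the vectors $u_e$ in $V\oplus V$. Let $M'$
be obtained by setting all twists to zero. The lattice $\Lambda$ of $Z$ is
central in both fundamental groups, and it is a direct factor of $\pi_1(M')$.

\emph{Quasi-isometry implies boundedness.} Every fiber subgroup contains
$\Lambda$. The fiber subgroups along lifts of the first and third links at an
added vertex intersect exactly in $\Lambda$. A set that is within bounded
distance of each of finitely many subgroups is within bounded distance of
their intersection. So, in either group, a set lies in a finite neighborhood
of $\Lambda$ if and only if it lies in a finite neighborhood of each fiber.

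By Proposition~\ref{pr:walls}, a quasi-isometry therefore restricts to a coarse
equivalence between the two copies of $\Lambda$. This is a quasi-isometry for
their own word metrics. Since $\Lambda$ is undistorted in $\pi_1(M')$, it is
undistorted in $\pi_1(M)$.

Stable word length $\tau(g)=\lim|g^m|/m$ in $\pi_1(M)$ extends to a seminorm on
each $F_v$, and these seminorms agree across edges. We have just shown that
$\tau(z)>0$. Let $\tau_j(y)$ be the value of $\tau$ on $\kappa(y)$ at $h_j$.
Apply the triangle inequality to $(0,Py)=(y,Py)-(y,0)$ at each added vertex.
The three kinds of tuples give
\[
\tau_{j+1}\le\tau_j+\tau_1,\qquad
\tau_1(2qP_iy)\le2\tau_q(y),\qquad
|\chi(y)|\,\tau(z)\le3\tau_1(y).
\]
By the third inequality $\tau_1$ is a norm. By the first two,
$\tau_1(P_iy)\le\tau_1(y)$. So the semigroup is bounded.

\emph{Boundedness implies quasi-isometry.} If the semigroup is bounded, there
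is a compact convex symmetric set $\Omega\subset V^*$ that contains the
coordinate functionals and satisfies $P_i^*\Omega\subset\Omega$. For
$\beta\in(V\oplus V)^*$ put
\[
A_\beta(u,\zeta)=(u,\ \zeta+\beta(u)z).
\]
We choose bounded sets $\Omega_v\subset(V\oplus V)^*$ so that the matches
$(v,v,A_\beta,1)$ with $\beta\in\Omega_v$ form a bisimulation.
Theorem~\ref{th:main} then gives a quasi-isometry.

The maps $A_\beta$ preserve every $\mu_e$, so the sign conditions hold. Matches
given by $\beta$ and $\gamma$ at consecutive vertices of a link are joined when
$\beta=\gamma$ on $U_e$. On the last edge the condition is instead
$\beta=\gamma+\chi$ on $U_e$. It suffices to arrange that, for each link from
$(v,\iota)$ to $(w,\kappa)$,
\begin{equation}\label{eq:link}
\iota^*\Omega_v=\kappa^*\Omega_w+\chi.
\end{equation}
Indeed, take all pairs $\beta\in\Omega_v$, $\gamma\in\Omega_w$ with
$\iota^*\beta=\kappa^*\gamma+\chi$. At the $j$th interior vertex, use the
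covectors obtained from such a $\beta$ by replacing its components along
$y'_1,\dots,y'_j$ with those of $\gamma$. Each pair gives a chain of joined
matches along the link. By \eqref{eq:link}, every element of $\Omega_v$ and of
$\Omega_w$ occurs in such a chain.

At $h_j$ take $j\Omega\times\{0\}$. At the vertex of $(a,b,c,P,\chi)$ take all
$(\beta_1,\beta_2)$ with
\[
\beta_1\in a\Omega,\qquad
\beta_1+P^*\beta_2\in b\Omega,\qquad
\beta_2\in c\Omega+\chi.
\]
Condition \eqref{eq:link} says that each of these three expressions takes every
permitted value. For (i) this holds because $\Omega-j\Omega=(j+1)\Omega$. For
(ii) and (iii), taking $\beta_2=0$ gives all values of the first two
expressions. Any permitted $\beta_2$ is attained with
$\beta_1=-\frac12P^*\beta_2$, since $P_i^*\Omega\subset\Omega$ and
$\Omega+\chi\subset2\Omega$.

The construction of $M$ and $M'$ is effective, so Lemma~\ref{le:matrices}
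completes the proof.
\end{proof}

\end{document}
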